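\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\md}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\RE}{Re}

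\begin{document}

\title[Stationary Measures of Long-Range Ising Models]
{A Sharp Decay Threshold for Stationary Measures\\ of Long-Range Stochastic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run the Glauber dynamics of an Ising model on $\Z^d$ whose couplings are bounded by a multiple of $|x-y|^{-\alpha}$. We determine which exponents force every stationary measure to be Gibbs in dimensions one and two, apart from the single case $d=2$, $\alpha=3$. On the line, they are exactly the exponents $\alpha\ge 3/2$. This extends the Holley--Stroock theorem from the known range $\alpha>2$ to chains with a phase transition. In every dimension and for every $d<\alpha<3d/2$, we construct a pair interaction with a one-parameter family of stationary measures that are not Gibbs. In particular, the known condition $\alpha>3$ in the plane cannot be lowered.
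\end{abstract}

\maketitle

\section{Introduction and Main Results}

Place a spin $\sigma_x\in\{-1,1\}$ at each site of $\Z^d$, with formal energy
\begin{equation}\label{eq:H}
H(\sigma)=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y-\sum_x b_x\sigma_x ,
\end{equation}
and let the spins flip one at a time, at rates in detailed balance with $e^{-H}$. Every Gibbs measure is stationary for this dynamics. In a finite volume there is no other stationary measure. In an infinite volume, free energy might flow in from infinity and be dissipated forever near the origin. Holley and Stroock \cite{HS77} ruled this out for interactions of finite range in one and two dimensions. We find how long the range must be for it to happen.

\subsection{Stochastic Ising models}
Let $\Omega:=\{-1,1\}^{\Z^d}$, and let $|x|$ be the maximum norm on $\Z^d$. We write $\sigma^x$ for $\sigma$ flipped at $x$, and $\nabla_xf(\sigma):=f(\sigma^x)-f(\sigma)$. A function is \emph{local} if it depends on finitely many spins. The local field at $x$ is $h_x(\sigma):=b_x+\sum_{y\ne x}J_{xy}\sigma_y$.

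\begin{defn}\label{def:adm}
Fix $\alpha>d$. The interaction \eqref{eq:H} has \emph{decay exponent $\alpha$} if, for some $A<\infty$ and all $x\neq y$,
\[
|J_{xy}|\le A|x-y|^{-\alpha},\qquad |b_x|\le A .
\]
Continuous flip rates $c_x:\Omega\to(0,\infty)$ are \emph{admissible} if $c_x(\sigma)e^{\sigma_xh_x(\sigma)}$ does not depend on $\sigma_x$ and, after enlarging $A$ if necessary,
\[
A^{-1}\le c_x\le A,\qquad |\nabla_yc_x|\le A|x-y|^{-\alpha}\quad\text{for all }x\ne y .
\]
\end{defn}

The heat-bath rates $(1+e^{2\sigma_xh_x})^{-1}$ and the Metropolis rates $\min(1,e^{-2\sigma_xh_x})$ are admissible. Translation invariance is not assumed. Let $\cG$ be the set of Gibbs measures of \eqref{eq:H}. We use the following standard facts.

\begin{prop}[{\cite[Chapters I and IV]{Liggett}}]\label{prop:basic}
For admissible rates, the operator $\mathcal Lf:=\sum_xc_x\nabla_xf$ on local functions is a core for the generator of a Feller semigroup $(P_t)_{t\ge0}$. A probability measure $\nu$ is stationary if and only if $\nu(\mathcal Lf)=0$ for all local $f$. It is Gibbs if and only if it is reversible, which is the case if and only if
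\begin{equation}\label{eq:rev}
\nu(c_x\nabla_xf)=0\quad\text{for all }x\in\Z^d\text{ and all local }f .
\end{equation}
\end{prop}

\subsection{Main result}

\begin{thm}\label{thm:main}
(a) Let $d=1$ and $\alpha\ge3/2$, or let $d=2$ and $\alpha>3$. Take any interaction with decay exponent $\alpha$ and any admissible rates. For every weakly open set $U\supset\cG$,
\begin{equation}\label{eq:cesaro}
\lim_{T\to\infty}\ \sup_\nu\ \frac1T\int_0^T1(\nu P_t\notin U)\,\md t=0 ,
\end{equation}
where the supremum is over all probability measures on $\Omega$. In particular, if $\nu P_T=\nu$ for some $T>0$, then $\nu\in\cG$.

\smallskip
(b) Let $d\ge1$ and $d<\alpha<3d/2$. There exist an interaction with decay exponent $\alpha$ and local functions $(F_x)_{x\in\Z^d}$ with the following property. For all admissible rates and every real $\omega\neq0$, there is a stationary measure $\nu_\omega$ such that
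\begin{equation}\label{eq:current}
\sum_{x\in\Z^d}\nu_\omega(c_x\nabla_xF_x)=\omega ,
\end{equation}
the series being absolutely convergent. The measures $\nu_\omega$ are therefore distinct, and none of them is Gibbs.
\end{thm}

Here are the main special cases.

\begin{exm}
The Dyson model is the chain with $J_{xy}=\beta|x-y|^{-\alpha}$ and $b_x=0$. For $1<\alpha\le2$ and large $\beta$ it has more than one Gibbs measure \cite{Dyson,FS}. For $3/2\le\alpha\le2$ and every $\beta$, part (a) shows that its stationary measures are exactly its Gibbs measures, and that its dynamics has no non-constant periodic orbit.
\end{exm}

\begin{exm}
On the line, the statement ``every stationary measure is Gibbs'' holds for all interactions with decay exponent $\alpha$ if and only if $\alpha\ge3/2$. In the plane it holds for $\alpha>3$ and fails for $\alpha<3$.
\end{exm}

\begin{exm}
If $d\ge3$, then $d+1<3d/2$. Thus part (b) gives examples whose couplings have a finite first moment.
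\end{exm}

\begin{rmk}\label{rmk:general}
The proof of part (a) does not need the interaction to be two-body. Put
\begin{equation}\label{eq:delta}
\delta(r):=\sup_x\sup\big\{|c_x(\sigma)-c_x(\sigma')|:\ \sigma_y=\sigma'_y\text{ whenever }|y-x|<r\big\}.
\end{equation}
The decay enters only through the construction of the process and the bound
\begin{equation}\label{eq:tail}
\sum_{r=1}^R\delta(r)\le CR^{1-d/2},\qquad R\ge1 .
\end{equation}
\end{rmk}

\subsection{Conjectures}
The couplings in part (b) take both signs and are not translation invariant. So the theorem does not decide the Dyson model for $\alpha<3/2$. We expect the following.

\begin{conj}
For every $\alpha>1$ and $\beta>0$, all stationary measures of the heat-bath dynamics of the Dyson model are Gibbs.
\end{conj}

One exponent in the plane is not covered by either part. It is the exponent of dipolar interactions.

\begin{open}
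Decide whether the conclusion of Theorem~\ref{thm:main}(a) holds for $d=2$ and $\alpha=3$.
\end{open}

\subsection{Motivation and literature review}
Whether a stationary measure of a stochastic Ising model must be Gibbs is one of the oldest questions about interacting particle systems; see \cite[Chapter IV]{Liggett}. Holley \cite{Holley} used the free energy as a Lyapunov function to show that the answer is yes when the model and the measure are translation invariant. Holley and Stroock \cite{HS77} removed translation invariance for finite range interactions in dimensions one and two. Analogues for interacting diffusions are in \cite{Fritz,BRW}.

For spin systems of infinite range, the strongest result we know of is due to Jahnel and K\"oppl \cite{JK}. For $d\le2$ they show that stationary measures, and even periodic orbits, consist of Gibbs measures, provided the dependence of the rates on distant spins has a finite first moment. In our notation this means $\alpha>d+1$. On the line that condition forces the Gibbs measure to be unique, so it excludes every chain with a phase transition. The corresponding question for a long-range stochastic PDE on the line is left open in \cite{BDV}.

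Part (a) uses the free energy method of \cite{Holley,HS77,JK}. It improves the condition $\alpha>2$ on the line to $\alpha\ge3/2$. In the plane it adds only the uniform statement \eqref{eq:cesaro} to \cite{JK}. Part (b) shows that neither exponent can be lowered. The exponent $3/2$ also appears in a different one-dimensional problem: it is the threshold of square summable variations for uniqueness of $g$-measures \cite{JO,BHS}.

The proof of part (b) draws on several known ideas. Dissipation sustained by a flux from infinity was studied for deterministic gradient systems by Gallay and Slijep\v cevi\'c \cite{GS}. For the infinite Atlas model, Sarantsev and Tsai \cite{ST} obtain a family of stationary laws from a null vector of a balance equation, as limits of finite systems forced at their far end. Our blocks of spins are hierarchical in the sense of Dyson \cite{Dyson}. They use the fact that a Hopfield model with two patterns can have a circle of minimizers \cite{BEN}. We bound their relaxation time by a Gaussian decomposition at each scale, as Bauerschmidt and Bodineau \cite{BB} do for other hierarchical models. Lemma~\ref{lem:mf} is a non-equilibrium version of Chatterjee's second moment proof of mean-field equations \cite{Chatterjee}.

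\subsection{A heuristic derivation of the exponent}\label{sec:heur}
This subsection is not used in the proofs. Imagine an infinite train of wheels. Wheel $k$ consists of $n_k$ spins and has an angle $\theta_k$. A gear keeps $\theta_k$ close to $2\theta_{k+1}$. If wheel $0$ turns at speed $\omega$, then wheel $k$ turns at speed $2^{-k}\omega$ and feels a friction of order $n_k2^{-k}\omega$. The torque $T_k$ transmitted to it satisfies
\[
T_k=2T_{k-1}+n_k2^{-k}\omega .
\]
The homogeneous equation has the solution $T_k=2^k$. It transmits the same power through every gear, and so lets power arrive from infinity. The forced solution is also of order $2^k$ provided that
\begin{equation}\label{eq:h1}
\sum_kn_k4^{-k}<\infty .
\end{equation}
On the other hand, neighbouring wheels have diameter at least of order $n_k^{1/d}$, so their interaction energy is of order $n_k^{2-\alpha/d}$. The gears hold if
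\begin{equation}\label{eq:h2}
n_k^{2-\alpha/d}\gg2^k .
\end{equation}
Conditions \eqref{eq:h1} and \eqref{eq:h2} are compatible exactly when $\alpha<3d/2$.

The main difficulty is to build such wheels from Ising spins. An ordered ferromagnetic block responds far too slowly. We need a block of $\ell$ spins that has a macroscopic observable of order one and yet relaxes in time $\ell^{1+o(1)}$.

\subsection{Organization}
Section~\ref{sec:finite} states the properties of these blocks, defines the interaction for part (b), and introduces the driven finite systems. Section~\ref{sec:proof} proves both parts of Theorem~\ref{thm:main}. The blocks are constructed in Appendix~\ref{sec:app}.

\section{Finite Systems of Block Spins}\label{sec:finite}

In this section $\gamma:=\alpha/d\in(1,3/2)$. For distinct integers $i,j\ge0$, let $\rho(i,j)$ be the length of the shortest dyadic interval $[l2^m,(l+1)2^m)$ containing both. Distribute the binary digits of an integer cyclically among $d$ coordinates. This defines an injection $\iota:\Z_{\ge0}\to\Z^d$ with $|\iota(i)-\iota(j)|\le2\rho(i,j)^{1/d}$. Hence it suffices to construct couplings on $\Z_{\ge0}$ with
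\begin{equation}\label{eq:dyadic}
|J_{ij}|\le C\rho(i,j)^{-\gamma}.
\end{equation}
We identify $i$ with $\iota(i)$. Below, $\Theta$ denotes a uniform angle.

\begin{prop}\label{prop:block}
There exist $m_0$ and $C$ with the following property. For each $m>m_0$ there are a quadratic form $H_m$ and a linear form $Y_m$ in the spins $\sigma_0,\dots,\sigma_{2^m-1}$ such that, for the probability measure $\mu_m\propto e^{-H_m}$:
\begin{enumerate}
\item[(i)] the couplings of $H_m$ satisfy \eqref{eq:dyadic};
\item[(ii)] $|Y_m|\le2$, and the coefficients of $Y_m$ are at most $Cm2^{-m}$ in absolute value;
\item[(iii)] $\Var_{\mu_m}(f)\le2^me^{C\sqrt m}\sum_i\mu_m\big((\nabla_if)^2\big)$ for all $f$;
\item[(iv)] the law of $Y_m$ under $\mu_m$ converges to that of $\cos\Theta$ as $m\to\infty$.
\end{enumerate}
\end{prop}

We will often use the bounded perturbation principle \cite{HS87}. If two probability measures have a density ratio whose supremum is at most $B$ times its infimum, then their Poincar\'e constants differ by a factor at most $B$.

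We now fix the parameters. Choose $\kappa\in(0,1/4)$ and $\tau\in(0,1/10)$ such that
\begin{equation}\label{eq:kappa}
3-3\kappa>\gamma(2-\kappa),\qquad(\varrho-\tau)^2-2^{-\kappa}(\varrho+\tau)^2\ge3\tau,\qquad\text{where }\varrho:=2/\pi .
\end{equation}
Put
\[
m_k:=\lfloor(1-2\kappa)k\rfloor,\qquad M_k:=\lceil2^{(1+\kappa)k}\rceil,\qquad n_k:=M_k2^{m_k}\asymp2^{(2-\kappa)k},
\]
and
\[
\lambda(v):=\log\E e^{v\cos\Theta},\qquad\lambda_k(v):=\log\mu_{m_k}\big(e^{vY_{m_k}}\big).
\]
By (ii) and (iv), each derivative of $\lambda_k$ of positive order is bounded uniformly in $k$, and $\lambda_k'\to\lambda'$ locally uniformly. The function $\lambda'''$ is odd and not identically zero. Fix $s\in\R$ with $q:=\lambda'''(s)>0$, and put $p:=\lambda''(s)$. Three further constants $\eps\in(0,1]$, $Q\ge1$ and $k_0$ will be chosen in Step~3 of Section~\ref{sec:b}.

A \emph{block} of level $k\ge k_0$ is a dyadic interval $u$ of length $2^{m_k}$, carrying copies $H_u$ and $Y_u$ of $H_{m_k}$ and $Y_{m_k}$. Level $k$ consists of two families of blocks:
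\[
\text{the \emph{wheel} }\cA_k,\ \ |\cA_k|=\lceil M_k/Q\rceil,\qquad\text{the \emph{gear} }\cB_k,\ \ |\cB_k|=M_k .
\]
Within each family, give the blocks equally spaced labels $\ph_u\in\R/2\pi\Z$. Place the blocks of level $k$ consecutively, starting at the first multiple of $2^{m_k}$ after level $k-1$. Then the levels up to $k+1$ lie in $[0,Cn_k)$.

Identify $\mathbb C$ with $\R^2$ and write $\ip zw:=\RE(z\bar w)$. Define
\begin{align}
z_k&:=\frac1{|\cA_k|}\sum_{u\in\cA_k}Y_ue^{\ii\ph_u},\qquad
\xi_k(\ph):=\eps\ip{z_{k+1}}{e^{\ii\ph}}+\eps\ip{z_k}{e^{2\ii\ph}},\label{eq:z}\\
W_k&:=\sum_{u\in\cB_k}\Big[\big(s+\xi_k(\ph_u)\big)Y_u-\frac p2\,\xi_k(\ph_u)^2\Big].\label{eq:W}
\end{align}
Note that $|z_k|\le2$. The interaction for part (b) is
\begin{equation}\label{eq:Hb}
H:=\sum_{\text{blocks }u}H_u-\sum_{k\ge k_0}W_k .
\end{equation}
Sites of $\Z^d$ that belong to no block have no couplings and no field. Up to constants, \eqref{eq:Hb} has the form \eqref{eq:H}, with bounded fields. By (ii), the couplings coming from $W_k$ are at most
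\[
Ck^2M_k^{-1}4^{-m_k}\le Ck^22^{-(3-3\kappa)k}\le Cn_k^{-\gamma},
\]
where we used \eqref{eq:kappa}. They join sites of $[0,Cn_k)$, and each site appears in at most two of the $W_k$. Together with (i) this gives \eqref{eq:dyadic}. So \eqref{eq:Hb} has decay exponent $\alpha$.

Next we define the finite systems. Fix admissible rates, $\omega\ne0$ and $K>k_0$. Let $V_K$ consist of the levels $k_0,\dots,K$ and of the sites with $|x|\le K$ that belong to no block. Set all spins outside $V_K$ to $+1$. Let $H^t$ be the part of \eqref{eq:Hb} coming from the blocks of level at most $K$ and from $W_{k_0},\dots,W_K$, with $z_{K+1}$ \emph{replaced} by
\begin{equation}\label{eq:drive}
z_{K+1}(t):=\varrho\exp\big(\ii\,\omega2^{-K-1}t\big).
\end{equation}
Let $h_x^t$ be the local fields of $H^t$. The spins in $V_K$ flip at rates
\[
c_x^t(\sigma):=c_x(\sigma)\exp\big(\sigma_x(h_x(\sigma)-h_x^t(\sigma))\big).
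\]
These rates are in detailed balance with the probability measure $\pi_t\propto e^{-H^t}$. They are bounded above and below uniformly in $K$, and $c_x^t=c_x$ unless $x$ is in level $K$.

This finite chain is irreducible, and its rates are periodic in time. So its forward equation has a strictly positive periodic solution $\nu_t$. We write $\PP$ and $\E$ for the law of $(t,\sigma)$, where $t$ is uniform over a period and $\sigma$ has law $\nu_t$. With a bar denoting the average over a period, put
\begin{equation}\label{eq:D}
j_x(\sigma):=\nu_t(\sigma)c^t_x(\sigma),\qquad
e_x:=\overline{\sum_\sigma\Big(\sqrt{j_x(\sigma)}-\sqrt{j_x(\sigma^x)}\Big)^2},\qquad\cD:=\sum_{x\in V_K}e_x .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both parts use the inequality
\begin{equation}\label{eq:log}
(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2,\qquad a,b>0 .
\end{equation}

\subsection{Proof of Part (a)}
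With $\delta$ as in \eqref{eq:delta}, we have $\delta(r)\le Cr^{d-\alpha}$. So \eqref{eq:tail} holds under the hypotheses of part (a).

\emph{Step 1.} We bound the free energy in a box. Let $B_n:=\{|x|\le n\}$. Fix an initial law $\nu$. For $x\in B_n$ and $\eta\in\{-1,1\}^{B_n}$, let $[\eta]$ be the corresponding cylinder set, and put
\[
P(\eta):=\nu P_t([\eta]),\qquad j_x(\eta):=\nu P_t(c_x1_{[\eta]}),\qquad
e_x^n(t):=\sum_\eta\Big(\sqrt{j_x(\eta)}-\sqrt{j_x(\eta^x)}\Big)^2 .
\]
We have $e_x^n\le2A$. By the Cauchy--Schwarz inequality, $e_x^n$ is nondecreasing in $n$, and
\begin{equation}\label{eq:TV}
\sum_\eta|j_x(\eta)-j_x(\eta^x)|\le2\sqrt{Ae_x^n}.
\end{equation}
The forward equation reads $\partial_tP(\eta)=\sum_{x\in B_n}(j_x(\eta^x)-j_x(\eta))$. Since $A^{-1}P\le j_x\le AP$, it implies $P>0$ for $t>0$.

Let $\mu^+$ be the Gibbs measure in $B_n$ with plus boundary condition, and let $c_x^+(\eta)$ be the rates with that boundary condition. Then $\mu^+(\eta)c_x^+(\eta)$ is invariant under the flip at $x$. Write $j_x=Pc_x^+e^{\theta_x}$. Because $j_x/P$ is an average of $c_x$ over $[\eta]$, we have $|\theta_x|\le C\delta(n+1-|x|)$. The relative entropy $S_n(t):=\sum_\eta P\log(P/\mu^+)$ satisfies
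\begin{align*}
S_n'(t)&=\sum_{x,\eta}j_x(\eta)\log\frac{P(\eta^x)c_x^+(\eta^x)}{P(\eta)c_x^+(\eta)}\\
&=-\frac12\sum_{x,\eta}\big(j_x(\eta)-j_x(\eta^x)\big)\log\frac{j_x(\eta)}{j_x(\eta^x)}
+\sum_{x,\eta}\big(j_x(\eta)-j_x(\eta^x)\big)\theta_x(\eta).
\end{align*}
By \eqref{eq:log} and \eqref{eq:TV},
\begin{equation}\label{eq:S}
S_n'(t)\le-2\sum_{x\in B_n}e_x^n(t)+C\sum_{x\in B_n}\delta(n+1-|x|)\sqrt{e_x^n(t)} .
\end{equation}

\emph{Step 2.} Take any sequence of times $T_l\to\infty$ and any sequence of initial laws. Along a subsequence, $T_l^{-1}\int_0^{T_l}e_x^n(t)\,\md t$ converges for all $n$ and $x\in B_n$. Call the limit $\bar e_x^n$, and let $D_n:=\sum_{x\in B_n}\bar e_x^n$. We claim that $D_n=0$ for all $n$.

The entropy $S_n$ is nonnegative and bounded by a constant depending only on $n$. So \eqref{eq:S} and Jensen's inequality give
\[
D_n\le C\sum_{x\in B_n}\delta(n+1-|x|)\sqrt{\bar e_x^n}.
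\]
Average this over $R<n\le2R$. Monotonicity in $n$ and \eqref{eq:tail} yield
\begin{equation}\label{eq:key}
D_R\le CR^{-d/2}\sum_{x\in B_{2R}}\sqrt{\bar e_x^{2R}}\le C_1\sqrt{D_{2R}},
\end{equation}
with $C_1\ge1$. Iterating, $D_R\le C_1^2(D_{2^iR})^{2^{-i}}$ for all $i$. Since $D_n\le Cn^d$, we get $D_R\le C_1^2$. Hence $\bar e_x:=\lim_n\bar e_x^n$ is summable in $x$. The first inequality in \eqref{eq:key} now gives, for each fixed $r$,
\[
D_R\le CR^{-d/2}\sum_{|x|\le r}\sqrt{\bar e_x}+C\Big(\sum_{|x|>r}\bar e_x\Big)^{1/2}.
\]
Let $R\to\infty$ and then $r\to\infty$. As $D_R$ is nondecreasing, the claim follows.

\emph{Step 3.} Let $f$ depend only on the spins in $B_n$, and let $x\in B_n$. By \eqref{eq:TV}, we have $|\nu P_t(c_x\nabla_xf)|\le C\|f\|_\infty\sqrt{e_x^n(t)}$. So Step~2 shows that
\[
\lim_{T\to\infty}\sup_\nu\frac1T\int_0^T|\nu P_t(c_x\nabla_xf)|\,\md t=0 .
\]
By \eqref{eq:rev}, the complement of $U$, which is compact, is covered by finitely many sets of the form $\{\mu:|\mu(c_x\nabla_xf)|>a\}$ with $a>0$. This proves \eqref{eq:cesaro}.

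Finally, suppose that $\nu P_T=\nu$ and $\nu\notin\cG$. Choose an open set $U\supset\cG$ whose closure does not contain $\nu$. By continuity and periodicity, $\nu P_t\notin U$ for a positive fraction of the time. This contradicts \eqref{eq:cesaro}. \qed

\subsection{Proof of Part (b)}\label{sec:b}
We work with the finite systems of Section~\ref{sec:finite}. Constants $C$, and those implicit in $O(\cdot)$, may depend on all the fixed parameters and on $\omega$, but never on $k$ or $K$. Quantities of level $k_0-1$ are zero by convention.

\emph{Step 1.} We first show that the blocks satisfy mean-field equations, up to errors controlled by $\cD$. For $k_0\le k\le K$, let $g_k$ be the gradient of $W_k+W_{k-1}$ with respect to $z_k$, divided by $|\cA_k|$:
\begin{equation}\label{eq:g}
g_k=\frac\eps{|\cA_k|}\Big[\sum_{u\in\cB_k}\big(Y_u-p\xi_k(\ph_u)\big)e^{2\ii\ph_u}
+\sum_{u\in\cB_{k-1}}\big(Y_u-p\xi_{k-1}(\ph_u)\big)e^{\ii\ph_u}\Big].
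\end{equation}
It is bounded by a constant depending only on $Q$ and $s$. Define the field on a block by
\[
v_u:=\ip{g_k}{e^{\ii\ph_u}}\quad(u\in\cA_k),\qquad v_u:=s+\xi_k(\ph_u)\quad(u\in\cB_k).
\]
The residuals of the mean-field equations are
\[
R_k^0:=\frac1{|\cA_k|}\sum_{u\in\cA_k}\big(Y_u-\lambda_k'(v_u)\big)e^{\ii\ph_u},\qquad
R_k^l:=\frac1{M_k}\sum_{u\in\cB_k}\big(Y_u-\lambda_k'(v_u)\big)e^{\ii l\ph_u},\quad l=1,2 .
\]
Put $R_k:=|R_k^0|+|R_k^1|+|R_k^2|$.

\begin{lemma}\label{lem:mf}
For $k_0\le k\le K$, we have $\E R_k^2\le C(1+\cD)\,2^{-3\kappa k}e^{C\sqrt k}$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be $\cA_k$ or $\cB_k$, and abbreviate $M:=M_k\asymp|\mathcal U|$. For $u\in\mathcal U$, let $\pi_u$ be the conditional law of the spins of $u$ under $\pi_t$, given all other spins. Put $\bar Y_u:=\pi_u(Y_u)$.

If $\mathcal U=\cB_k$, the fields $v_u$ do not depend on the blocks of $\mathcal U$, and $\pi_u\propto e^{v_uY_u}\mu_{m_k}$. If $\mathcal U=\cA_k$, changing one block of $\mathcal U$ changes $z_k$, $g_k$ and all the fields $v_u$ by $O(1/M)$. Moreover, $W_k+W_{k-1}$ is quadratic in $z_k$ with Hessian $O(M)$. So $\pi_u\propto e^{v_uY_u+O(1/M)}\mu_{m_k}$, where $v_u$ may be evaluated at any fixed state of $u$. In both cases
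\begin{equation}\label{eq:cond}
\bar Y_u=\lambda_k'(v_u)+O(1/M).
\end{equation}
By Proposition~\ref{prop:block}(iii) and bounded perturbation, $\pi_u$ has Poincar\'e constant at most $\mathsf P:=C2^{m_k}e^{C\sqrt k}$.

Let $f:=\sqrt{\nu_t/\pi_t}$. By detailed balance, $e_x=\overline{\pi_t(c_x^t(\nabla_xf)^2)}$. Also,
\[
\big|\pi_u\big(f^2(Y_u-\bar Y_u)\big)\big|=\big|\pi_u\big((f^2-\pi_u(f)^2)(Y_u-\bar Y_u)\big)\big|
\le8\,\pi_u(f^2)^{1/2}\Var_{\pi_u}(f)^{1/2}.
\]
Therefore, for every function $G(t,\sigma)$ that does not depend on the spins of $u$,
\begin{equation}\label{eq:loc}
\big|\E\big[G\,(Y_u-\bar Y_u)\big]\big|\le C(\E G^2)^{1/2}\Big(\mathsf P\sum_{x\in u}e_x\Big)^{1/2}.
\end{equation}

Take constants $w_u\in[-1,1]$, and set $S:=\sum_{u\in\mathcal U}w_u(Y_u-\lambda_k'(v_u))$. Let $S_u$ be $S$ with all spins of $u$ set to $+1$. Then $S-S_u=O(1)$ and $S=O(M)$. By \eqref{eq:cond}, \eqref{eq:loc} and the Cauchy--Schwarz inequality,
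\[
\E S^2=\sum_{u\in\mathcal U}w_u\E\big[S_u(Y_u-\bar Y_u)\big]+O(M)
\le C\big((\E S^2)^{1/2}+1\big)\sqrt{M\mathsf P\cD}+CM .
\]
Hence $\E S^2\le CM\mathsf P(1+\cD)$. Apply this to the real and imaginary parts of the three residuals, and use $\mathsf P/M\le C2^{-3\kappa k}e^{C\sqrt k}$.
\end{proof}

\emph{Step 2.} We prove that
\begin{equation}\label{eq:Dbound}
\cD\le C\quad\text{uniformly in }K .
\end{equation}
The torques exerted by gear $k$ on its two wheels are
\begin{align*}
T_k&:=\eps\sum_{u\in\cB_k}\big(Y_u-p\xi_k(\ph_u)\big)\ip{\ii z_{k+1}}{e^{\ii\ph_u}},\\
\widetilde T_k&:=\eps\sum_{u\in\cB_k}\big(Y_u-p\xi_k(\ph_u)\big)\ip{\ii z_k}{e^{2\ii\ph_u}}.
\end{align*}
By \eqref{eq:drive}, $\partial_tH^t=-\omega2^{-K-1}T_K$. The free energy $\nu_t(\log\nu_t+H^t)$ is periodic in $t$, and its derivative equals
\[
-\frac12\sum_{x,\sigma}\big(j_x(\sigma)-j_x(\sigma^x)\big)\log\frac{j_x(\sigma)}{j_x(\sigma^x)}+\nu_t(\partial_tH^t).
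\]
Averaging over a period and using \eqref{eq:log}, we obtain
\begin{equation}\label{eq:power}
2\cD\le|\omega|\,2^{-K-1}\E|T_K| .
\end{equation}

If $G$ is a smooth function on the circle, the sum of $G'$ over any equally spaced set of points is $O(\|G''\|_\infty)$. We use this twice. First,
\begin{align*}
T_k+2\widetilde T_k&=-\sum_{u\in\cB_k}\big(Y_u-p\xi_k(\ph_u)\big)\xi_k'(\ph_u)\\
&=-\sum_{u\in\cB_k}\Big(\lambda_k(s+\xi_k)-\frac p2\xi_k^2\Big)'(\ph_u)+O(M_kR_k)=O(1+M_kR_k).
\end{align*}
Second, by \eqref{eq:g} and with $G(\ph):=\lambda_k(\ip{g_k}{e^{\ii\ph}})$,
\[
\widetilde T_k+T_{k-1}=|\cA_k|\ip{g_k}{\ii z_k}=\sum_{u\in\cA_k}G'(\ph_u)+O(M_kR_k)=O(1+M_kR_k).
\]
Thus $T_k=2T_{k-1}+O(1+M_kR_k)$. Since $T_{k_0-1}=0$, Lemma~\ref{lem:mf} gives
\[
2^{-K}\E|T_K|\le C\sum_{k=k_0}^K2^{-k}(1+M_k\E R_k)
\le C\sqrt{1+\cD}\,\sum_{k}2^{-\kappa k/2}e^{C\sqrt k}\le C\sqrt{1+\cD}.
\]
Together with \eqref{eq:power}, this proves \eqref{eq:Dbound}.

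\medskip
\emph{Step 3.} We now choose the remaining constants so that small residuals force the gears to be engaged. This step is deterministic.

\begin{lemma}\label{lem:lock}
There are $\eps$, $Q$ and $\delta_0>0$ such that the following holds whenever $k_0$ is large enough. For $k_0\le k\le K$, on the event $E_k:=\{R_j\le\delta_0\text{ for }k-1\le j\le K\}$ we have
\[
|z_j|\ge\varrho-\tau\quad\text{and}\quad\RE\big(z_j\bar z_{j+1}^{\,2}\big)\ge\tau/16\qquad\text{for all }k\le j\le K .
\]
\end{lemma}

\begin{proof}
In this proof $o(1)$ denotes a quantity that tends to zero as $k_0\to\infty$ for fixed $\eps$ and $Q$, uniformly in all other variables. Let
\[
\Psi(g):=\E\big[\lambda'(\ip g{e^{\ii\Theta}})e^{\ii\Theta}\big].
\]
By symmetry, $\Psi(g)=\psi(|g|)g/|g|$ with $\psi(r)=\E[\lambda'(r\cos\Theta)\cos\Theta]$. The function $\lambda'$ is odd and increases to $1$. So $0\le\psi\le\varrho$, and $\psi(r)\to\varrho$ as $r\to\infty$. Replacing $\lambda_j'$ by $\lambda'$ and sums by integrals, we get
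\begin{equation}\label{eq:zPsi}
|z_j-\Psi(g_j)|\le R_j+o(1).
\end{equation}

Next we compute $g_j$. Since $|\xi_j|\le4\eps$, Taylor's formula gives
\[
\lambda'(s+\xi_j)-p\xi_j=\lambda'(s)+\tfrac q2\xi_j^2+O(\eps^3),
\]
with an absolute implied constant. From \eqref{eq:z},
\[
\E\big[\xi_j(\Theta)^2e^{2\ii\Theta}\big]=\frac{\eps^2}4z_{j+1}^2,\qquad
\E\big[\xi_{j-1}(\Theta)^2e^{\ii\Theta}\big]=\frac{\eps^2}2z_{j-1}\bar z_j .
\]
Here the expectation is over $\Theta$ only. Insert this in \eqref{eq:g}, and use $2M_{j-1}/M_j=2^{-\kappa}+o(1)$. We find
\begin{equation}\label{eq:gV}
g_j=\frac{q\eps^3M_j}{8|\cA_j|}X_j,\qquad X_j:=z_{j+1}^2+2^{-\kappa}z_{j-1}\bar z_j+r_j,
\end{equation}
where, for a constant $C_0$ depending only on $s$,
\begin{equation}\label{eq:r}
|r_j|\le C_0\eps+C_0\eps^{-2}(R_j+R_{j-1})+o(1).
\end{equation}

Choose $\eps$ with $C_0\eps\le\tau/2$. Then choose $Q$ so that $\psi(r)\ge\varrho-\tau/2$ for all $r\ge Qq\eps^3\tau/8$. Finally, take $\delta_0$ small and $k_0$ large, so that $M_j/|\cA_j|\ge Q/2$ and, when the residuals involved are at most $\delta_0$, the right sides of \eqref{eq:zPsi} and \eqref{eq:r} are at most $\tau/4$ and $\tau$, respectively.

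On $E_k$ we then have $|z_j|\le\varrho+\tau$ for $k-1\le j\le K+1$. We argue by downward induction, starting from $|z_{K+1}|=\varrho$. Let $k\le j\le K$, and suppose that $|z_{j+1}|\ge\varrho-\tau$. By \eqref{eq:kappa},
\[
|X_j-z_{j+1}^2|\le2^{-\kappa}(\varrho+\tau)^2+\tau\le|z_{j+1}|^2-2\tau .
\]
Let $\mathbf e$ be the unit vector in the direction of $z_{j+1}^2$. Then $\ip{X_j}{\mathbf e}\ge2\tau$ and $|X_j|\le2$. By \eqref{eq:gV}, we have $|g_j|\ge Qq\eps^3\tau/8$ and $\ip{g_j}{\mathbf e}\ge\tau|g_j|$. Now \eqref{eq:zPsi} yields
\[
|z_j|\ge\varrho-\tau,\qquad\ip{z_j}{\mathbf e}\ge\tau(\varrho-\tau/2)-\tau/4\ge\tau/4 .
\]
As $|z_{j+1}|^2\ge1/4$, this completes the induction.
\end{proof}

By Lemma~\ref{lem:mf}, \eqref{eq:Dbound} and Chebyshev's inequality,
\begin{equation}\label{eq:bad}
\PP(E_k^c)\le C2^{-3\kappa k}e^{C\sqrt k}.
\end{equation}

\emph{Step 4.} We introduce a quantity that is conserved while the gears are engaged. Fix a smooth, compactly supported function $\chi:\mathbb C\to\R$ that equals the principal argument on $\{\RE\zeta\ge\tau/32,\ |\zeta|\le9\}$. Define
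\[
\Phi_k:=2^k\chi\big(z_k\bar z_{k+1}^{\,2}\big),\qquad\Phi:=\sum_{k=k_0}^K\Phi_k .
\]
Only flips in the wheels change $\Phi$. Let $x$ be a site of wheel $k$. Its flip changes $z_k$ by $O(k/n_k)$, and affects only $\Phi_k$ and $\Phi_{k-1}$. Wheel $k$ has $O(n_k)$ sites, so
\begin{equation}\label{eq:grad}
\sum_{x\text{ in wheel }k}\|\nabla_x\Phi\|_\infty^2\le Ck^24^k/n_k\le Ck^22^{\kappa k}.
\end{equation}

Suppose that $k>k_0$ and that $E_{k-1}$ holds. By Lemma~\ref{lem:lock}, with $k_0$ large, the arguments of $\chi$ in $\Phi_k$ and $\Phi_{k-1}$ lie in the region where $\chi=\arg$, both before and after the flip. If the flip turns $z_k$ through the small angle $\vartheta$, then
\begin{equation}\label{eq:cons}
\nabla_x\Phi=2^k\vartheta-2^{k-1}\cdot2\vartheta=0 .
\end{equation}

For every $x$, symmetrization and the Cauchy--Schwarz inequality give
\[
\big|\E[c_x^t\nabla_x\Phi]\big|=\frac12\bigg|\overline{\sum_\sigma\big(j_x(\sigma)-j_x(\sigma^x)\big)\nabla_x\Phi(\sigma)}\bigg|
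\le C\sqrt{e_x}\,\big(\E(\nabla_x\Phi)^2\big)^{1/2}.
\]
Combining this with \eqref{eq:Dbound} and \eqref{eq:bad}--\eqref{eq:cons}, we obtain
\begin{equation}\label{eq:dom}
\sum_{x\text{ in wheel }k}\big|\E[c_x^t\nabla_x\Phi]\big|
\le C\sqrt{\cD}\,\big(k^22^{\kappa k}2^{-3\kappa k}e^{C\sqrt k}\big)^{1/2}\le C2^{-\kappa k/2}.
\end{equation}
For $k=k_0$ the final bound follows from \eqref{eq:grad} alone, after enlarging $C$.

The function $\Phi$ depends on time only through $z_{K+1}(t)$. By \eqref{eq:drive}, we always have $|\partial_t\Phi|\le C$, and on $E_K$ we have $\partial_t\Phi=-\omega$. Since $\nu_t(\Phi)$ is periodic, \eqref{eq:bad} gives
\begin{equation}\label{eq:flux}
\sum_{x\in V_K}\E[c_x^t\nabla_x\Phi]=-\E[\partial_t\Phi]\longrightarrow\omega\qquad\text{as }K\to\infty .
\end{equation}

\emph{Step 5.} Let $\nu^K$ be the law of $\sigma$ under $\PP$, viewed as a measure on $\Omega$. Let $\nu_\omega$ be a weak limit point of $\nu^K$ as $K\to\infty$. Fix a local function $f$. For large $K$, the sites on which $f$ depends lie in $V_K$ and outside level $K$, so that $c_x^t=c_x$ there. Periodicity of $\nu_t(f)$ then gives $\nu^K(\mathcal Lf)=0$. Since $\mathcal Lf$ is continuous, $\nu_\omega(\mathcal Lf)=0$. By Proposition~\ref{prop:basic}, $\nu_\omega$ is stationary.

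In the infinite system, put $F_x:=\Phi_{k-1}+\Phi_k$ for $x$ in wheel $k$, and $F_x:=0$ at all other sites. These local functions do not depend on $\omega$ or on the rates. For fixed $x$ and large $K$, we have $\E[c_x^t\nabla_x\Phi]=\nu^K(c_x\nabla_xF_x)$. By \eqref{eq:dom} and dominated convergence, we may pass to the limit in \eqref{eq:flux} term by term. This proves \eqref{eq:current}, with absolute convergence. By \eqref{eq:rev}, every term of \eqref{eq:current} vanishes for a Gibbs measure. Hence $\nu_\omega\notin\cG$. \qed

\appendix
\section{}\label{sec:app}

Here we prove Proposition~\ref{prop:block}. The blocks are built recursively. Until the last paragraph, all constants are absolute, and $m_0$ is taken large. We normalize $|Y_m|\le1$ during the construction, and rescale at the end. The induction hypothesis is that, for some $a_m\in[1/2,3/2]$ and some coupling with a uniform angle,
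\begin{equation}\label{eq:IH}
\E|Y_m-a_m\cos\Theta|\le2^{-m/10}.
\end{equation}

\emph{Step 1: the recursion.} Fix $m>m_0$, and put $\beta:=\sqrt m$. The construction starts from a smaller system $(\mu,Y)$ on $2^{m'}$ spins.
\begin{itemize}
\item If $m\le2m_0$, take $m'=0$, a single fair spin $Y=\sigma_0$, and $a:=1$.
\item If $m>2m_0$, take $m'=\lceil m/2\rceil$, $(\mu,Y)=(\mu_{m'},Y_{m'})$, and $a:=a_{m'}$.
\end{itemize}
Let $N:=2^{m-m'}\ge2^{(m-1)/2}$. Place $N$ copies of this system side by side, with observables $Y^{(1)},\dots,Y^{(N)}$. With $\ph_j:=2\pi j/N$, define
\begin{equation}\label{eq:rec}
Z:=\frac1N\sum_{j=1}^NY^{(j)}e^{\ii\ph_j},\qquad
\mu_m\propto e^{\beta N|Z|^2/2}\mu^{\otimes N},\qquad Y_m:=\frac{\RE Z}{q_N},
\end{equation}
where $q_N:=N^{-1}\sum_j|\cos\ph_j|=2/\pi+O(1/N)$. Then $|Z|\le1$ and $|Y_m|\le1$. The energy is a quadratic form, so the law of $Y_m$ is symmetric.

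Let $\Lambda(t):=\log\mu(e^{tY})$ and $L:=\beta^{1/4}$. We claim that
\begin{equation}\label{eq:Lam}
\mu(Y^2)\ge1/16,\qquad\big|\Lambda(t)-a|t|\big|\le L\quad\text{for }|t|\le4\beta .
\end{equation}
This is clear for a single spin. Otherwise, \eqref{eq:IH} for $m'$ gives the first bound. It also gives
\[
\big|e^{\Lambda(t)}-\E e^{at\cos\Theta}\big|\le|t|e^{2|t|}2^{-m/20}\le1/2 .
\]
The second bound follows, because $\max\{1,\ ce^{|v|}/(1+|v|)\}\le\E e^{v\cos\Theta}\le e^{|v|}$ for some $c>0$.

\medskip
\emph{Step 2: the radial potential.} Put
\[
\bar\Lambda(r):=\E\Lambda(r\cos\Theta),\qquad w(r):=\frac{r^2}{2\beta}-\bar\Lambda(r).
\]
We show that
\begin{equation}\label{eq:w}
w'\le0\ \text{ on }[0,\beta/128],\qquad w''\ge\frac1{2\beta}\ \text{ on }[\beta/128,2\beta].
\end{equation}
For $|t|\le1$ we have $\Lambda(t)\ge\log(1+t^2/32)\ge t^2/64$. Since $\bar\Lambda$ is convex and vanishes at $0$, it follows that $\bar\Lambda'(r)\ge\bar\Lambda(r)/r\ge\min(r,1)/128$. This gives the first half of \eqref{eq:w}.

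For $0\le t\le2\beta$, let $\mu^t\propto e^{tY}\mu$. By \eqref{eq:Lam},
\[
\mu^t\big(\cosh(t(Y-a))\big)=\tfrac12e^{\Lambda(2t)-\Lambda(t)-at}+\tfrac12e^{at-\Lambda(t)}\le e^{2L}.
\]
The function $v\mapsto\cosh\sqrt v$ is convex, so Jensen's inequality gives
\[
t^2\Lambda''(t)\le\mu^t\big(t^2(Y-a)^2\big)\le9L^2 .
\]
Hence $\bar\Lambda''(r)\le9L^2/r^2$ for $r\le2\beta$. For large $\beta$ this gives the second half of \eqref{eq:w}.

Let $r_*$ minimize $w$ on $[0,2\beta]$. By \eqref{eq:Lam}, $w$ is within $L$ of $r^2/(2\beta)-2ar/\pi$ on this interval. Therefore
\begin{equation}\label{eq:rstar}
|r_*-2a\beta/\pi|\le2\sqrt{L\beta}=2\beta^{5/8}.
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} Sample $\sigma$ from $\mu_m$, and put $h:=\beta Z+\sqrt{\beta/N}\,G$, where $G$ is an independent standard Gaussian vector in $\R^2$. Given $h$, the $N$ copies are independent, and the $j$th has law proportional to $\exp(\ip h{e^{\ii\ph_j}}Y)\mu$. The density of $h$ is proportional to
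\begin{equation}\label{eq:hdens}
\exp\Big(-\frac{N|h|^2}{2\beta}+\sum_{j=1}^N\Lambda(\ip h{e^{\ii\ph_j}})\Big)=\exp\big(-Nw(|h|)+O(|h|)\big),
\end{equation}
because $|\Lambda'|\le1$. Let $\widehat\E$ denote expectation conditioned on $|h|\le2\beta$. Given any $\sigma$, this event has probability at least $1-e^{-N\beta/2}\ge1/2$. So the law of $\sigma$ under $\widehat\E$ has density between $1/2$ and $2$ with respect to $\mu_m$.

By \eqref{eq:w}, the function $re^{-Nw(r)}$ increases on $[0,\beta/128]$ and is log-concave on $[\beta/128,2\beta]$. Thus it is unimodal. A unimodal probability density on $[0,2\beta]$ has Poincar\'e constant at most $4\beta^2$. To see this, compare a function with its value at the mode and apply the Cauchy--Schwarz inequality. Tensorizing with the uniform angle, the measure proportional to $e^{-Nw(|h|)}\md h$ on the disc $|h|\le2\beta$ also has Poincar\'e constant at most $4\beta^2$. By \eqref{eq:hdens} and bounded perturbation, the law of $h$ under $\widehat\E$ has Poincar\'e constant at most $e^{C\beta}$.

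Let $\mathsf P$ be the Poincar\'e constant of $\mu$ for the form $\Gamma f:=\sum_i(\nabla_if)^2$. For $|h|\le2\beta$, bounded perturbation and tensorization give
\[
\Var(f\mid h)\le e^{4\beta}\mathsf P\,\E[\Gamma f\mid h].
\]
The derivative of $\E[f\mid h]$ in a unit direction $\mathbf e$ is the conditional covariance of $f$ with $\sum_jY^{(j)}\ip{\mathbf e}{e^{\ii\ph_j}}$. This sum has conditional variance at most $N$. Hence $|\nabla_h\E[f\mid h]|^2\le N\Var(f\mid h)$. By the law of total variance, the variance of $f$ under $\widehat\E$ is at most
\[
(1+e^{C\beta}N)\,\widehat\E\Var(f\mid h)\le e^{C\beta}N\mathsf P\,\widehat\E\,\Gamma f .
\]
One more bounded perturbation shows that the Poincar\'e constant of $\mu_m$ satisfies
\begin{equation}\label{eq:Prec}
\mathsf P_m\le e^{C\sqrt m}\,2^{m-m'}\,\mathsf P .
\end{equation}

\emph{Step 4: the law of $Y_m$.} Put $r_1:=\beta N^{-1/4}/2$. By \eqref{eq:w} and \eqref{eq:rstar}, we have $w(r)-w(r_*)\ge r_1^2/(4\beta)$ whenever $r\in[0,2\beta]$ and $|r-r_*|\ge r_1$. Also, $w-w(r_*)\le C/N$ on $[r_*,r_*+1/N]$. So by \eqref{eq:hdens},
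\[
\PP\big(\big||h|-r_*\big|>r_1\big)\le e^{C\beta}Ne^{-\beta\sqrt N/16}+e^{-N\beta/2}.
\]
Moreover, $\PP(|h-\beta Z|>r_1)=e^{-\beta\sqrt N/8}$. As $|Z|\le1$, it follows that
\[
\E\big||Z|-r_*/\beta\big|\le CN^{-1/4}.
\]
A cyclic shift of the copies preserves $\mu_m$ and rotates $Z$ by $2\pi/N$. Let $\Theta$ be $\arg Z$ plus an independent uniform variable on $[0,2\pi/N]$, where $\arg Z$ is chosen uniformly if $Z=0$. Then $\Theta$ is uniform. With $a_m:=r_*/(\beta q_N)$, we get
\[
\E|Y_m-a_m\cos\Theta|\le CN^{-1/4}\le2^{-m/10}.
\]
By \eqref{eq:rstar}, $|a_m-a|\le Cm^{-3/16}$. The successive indices $m,m',\dots$ of the recursion decrease geometrically, and all but the last exceed $m_0$. So $|a_m-1|\le Cm_0^{-3/16}\le1/2$. This closes the induction for \eqref{eq:IH}.

\medskip
\emph{Step 5: conclusion.} From now on constants may depend on $m_0$ and $\gamma$. Iterating \eqref{eq:Prec} along the recursion gives (iii). Each application of \eqref{eq:rec} multiplies the coefficients of the observable by at most $2/N$ in absolute value, and there are at most $\log_2m+C$ applications. So the coefficients of $Y_m$ are at most $Cm2^{-m}$.

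For $m>2m_0$, the couplings added in \eqref{eq:rec} are therefore at most
\[
\frac\beta N\big(Cm2^{-m'}\big)^2\le Cm^32^{-3m/2}.
\]
After enlarging $C$, the last bound also holds for $m_0<m\le2m_0$. A pair $i,j$ receives at most one contribution from each index $l$ of the recursion, and only when $2^l\ge\rho(i,j)$. Since $\gamma<3/2$, summing over $l$ gives (i). Finally, replace $Y_m$ by $Y_m/a_m$. Then (ii) holds, and (iv) follows from \eqref{eq:IH}. \qed

\end{document}
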